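\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,left=30mm,right=30mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Td}{{\mathbb{T}^d}}
\newcommand{\Yd}{{\mathcal{Y}^d}}
\newcommand{\ep}{\epsilon}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\mt}{\widetilde{m}}
\newcommand{\wt}{\widetilde{w}}
\newcommand{\ft}{\widetilde{f}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\jp}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
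\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title[Sharp homogenization of stationary mean-field games]{Sharp two-scale homogenization of stationary mean-field games without separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periodic homogenization of first-order stationary mean-field games. For a quadratic Hamiltonian and a logarithmic coupling, Ferreira, Gomes, and Yang proved weak two-scale convergence when the potential is separable in the fast variable. We remove this assumption and treat general convex Hamiltonians, with couplings of logarithmic or power growth. The limit problem has a unique smooth solution. The value function, its gradient, the density, and the ergodic constant are approximated uniformly with an error of order $\ep$, and they have asymptotic expansions to every order. Examples show that the rate is optimal and that our subexponential growth condition cannot be relaxed to an exponential one. We also answer a question of these authors by bounding the density of their cell problem from below, uniformly in the momentum.
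\end{abstract}

\maketitle

\section{Introduction}

A mean-field game (MFG) describes the equilibrium of a continuum of identical optimizing agents \cite{HMC,LL}. It couples a Hamilton--Jacobi equation for the value function with a transport equation for the density of the agents. In a finely structured environment, the coefficients of both equations oscillate. One then wants to replace the game by an averaged one and to know the size of the error. We do so for the following game.

\begin{problem}\label{P:eps}
Let $\Td$ and $\Yd$ be two copies of $\Rr^d/\Zz^d$. Let $H:\Td\times\Yd\times\Rr^d\to\Rr$ and $g:(0,\infty)\to\Rr$ be smooth, let $P\in\Rr^d$, and let $\ep^{-1}\in\Nn$. Find $u_\ep,m_\ep\in C^\infty(\Td)$, with $m_\ep>0$, and $\Hb_\ep\in\Rr$ such that
\[
\begin{cases}
H(x,\frac x\ep,P+\nabla u_\ep)=g(m_\ep)+\Hb_\ep&\text{in }\Td,\\
-\div\big(m_\ep D_pH(x,\frac x\ep,P+\nabla u_\ep)\big)=0&\text{in }\Td,\\
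\int_\Td u_\ep\,dx=0,\quad\int_\Td m_\ep\,dx=1.
\end{cases}
\]
\end{problem}

Here, $H$ encodes the cost of motion, $g$ the aversion of the agents to crowding, and $\ep$ the size of the microstructure. The condition $\ep^{-1}\in\Nn$ makes the coefficients well defined on the torus. The model case is
\begin{equation}\label{eq:model}
H(x,y,p)=\tfrac12|p|^2+V(x,y),\qquad g(m)=\ln m.
\end{equation}

The closest earlier work is that of Ferreira, Gomes, and Yang \cite{FGY}. They consider \eqref{eq:model} and assume that $V(x,y)=\sum_iV_i(x,y_i)$. They prove that $\nabla u_\ep$ and $m_\ep$ converge in the weak two-scale sense to the solution of a limit problem, and that this solution is regular. No rate is given. Separability provides a lower bound for the density in the cell problem that is uniform in the momentum. This bound makes the effective Hamiltonian uniformly convex, so that the regularity theory of Evans \cite{Ev} applies. Whether the bound holds for other potentials is left open in \cite[Section~6.1.4]{FGY}.

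Time-dependent MFGs with vanishing viscosity are homogenized in \cite{CDM,LS}. For local couplings, these results require special initial and terminal data, and \cite{LS} assumes that the limit system has a smooth solution. Problem~\ref{P:eps} is variational, and convex functionals can be homogenized qualitatively under very weak growth conditions \cite{CD,RS}. That theory gives neither smooth limits nor rates. Complete two-scale expansions for uniformly elliptic quasilinear equations are due to Cherednichenko and Smyshlyaev \cite{CS}; see also \cite{BP}. Without uniform ellipticity, the obstacle is that homogenization may not preserve the ellipticity bounds on which regularity theory relies; see \cite{CG,KS} for operators of $p$-Laplace type.

We write $z=(x,y)$ and $\jp p=(1+|p|^2)^{1/2}$, and we work under the following assumptions.

\begin{itemize}
\item[(A1)] $D_p^2H$ is positive definite, and $H(z,p)\to\infty$ as $|p|\to\infty$, uniformly in $z$.
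\item[(A2)] $g$ maps $(0,\infty)$ onto $\Rr$, $g'>0$, and, for some $a\ge0$, $mg'(m)\asymp m^a$ for $m\ge1$.
\item[(A3)] If $a=0$, then for every $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{eq:subexp}
|D_zH|+|D_pH|+|D_zD_pH|+|D_p^2H|+|(D_p^2H)^{-1}|\le C_\delta e^{\delta H}.
\end{equation}
If $a>0$, then, for some $\gamma>1$,
\[
D_p^2H\asymp\jp p^{\gamma-2}I\quad\text{and}\quad|D_zH|+\jp p|D_zD_pH|\le C\jp p^\gamma.
\]
\end{itemize}

These hold in the model case for every smooth $V$. For $g=\ln$, they also allow oscillating metrics, magnetic terms, variable exponents, and Hamiltonians such as $\jp p+V$ and $e^{|p|^2}+V$. Examples of couplings with $a>0$ are $m^a+\ln m$ and $m^a-m^{-1}$.

The limit is described by the next problem.

\begin{problem}[Two-scale homogenized problem]\label{P:two}
Find $u_0\in C^\infty(\Td)$, $u_1,m\in C^\infty(\Td\times\Yd)$, and $\Hb\in\Rr$, with $\int_\Td u_0\,dx=0$, $\int_\Yd u_1\,dy=0$, $m>0$, and $\iint m\,dy\,dx=1$, such that
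\[
\begin{cases}
H(x,y,P+\nabla u_0+\nabla_yu_1)=g(m)+\Hb,\\
-\div_x\int_\Yd mD_pH(x,y,P+\nabla u_0+\nabla_yu_1)\,dy=0,\\
-\div_y\big(mD_pH(x,y,P+\nabla u_0+\nabla_yu_1)\big)=0.
\end{cases}
\]
\end{problem}

For the logarithmic coupling, the two scales can be separated as in \cite{FGY}.

\begin{problem}[Cell problem]\label{P:cell}
Given $x\in\Td$ and $\Lambda\in\Rr^d$, find $\wt,\mt\in C^\infty(\Yd)$ and $\Ht=\Ht(x,\Lambda)\in\Rr$, with $\int_\Yd\wt\,dy=0$, $\mt>0$, and $\int_\Yd\mt\,dy=1$, such that
\[
H(x,y,\Lambda+\nabla_y\wt)=\ln\mt+\Ht,\qquad-\div_y\big(\mt D_pH(x,y,\Lambda+\nabla_y\wt)\big)=0.
\]
\end{problem}

\begin{problem}[Homogenized problem]\label{P:hom}
Find $u_0,m_0\in C^\infty(\Td)$ and $\Hb\in\Rr$, with $\int_\Td u_0\,dx=0$, $m_0>0$, and $\int_\Td m_0\,dx=1$, such that
\[
\Ht(x,P+\nabla u_0)=\ln m_0+\Hb,\qquad-\div\big(m_0D_\Lambda\Ht(x,P+\nabla u_0)\big)=0.
\]
\end{problem}

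For a function $\varphi(x,y)$, we set $[\varphi]_\ep(x)=\varphi(x,\frac x\ep)$. We now state the main theorem.

\begin{theorem}\label{T:main}
Let $d\ge1$ and $P\in\Rr^d$, and assume \textup{(A1)--(A3)}. Then, Problems~\ref{P:eps} and \ref{P:two} have unique solutions, and the following hold with constants independent of $\ep$.
\begin{enumerate}
\item[(i)] $\|\nabla u_\ep\|_{L^\infty}+\|\ln m_\ep\|_{L^\infty}\le C$, and
\begin{equation}\label{eq:rate}
\|u_\ep-u_0\|_{L^\infty}+\|\nabla u_\ep-\nabla u_0-[\nabla_yu_1]_\ep\|_{L^\infty}+\|m_\ep-[m]_\ep\|_{L^\infty}+|\Hb_\ep-\Hb|\le C\ep.
\end{equation}
\item[(ii)] There are $u^{(k)},m^{(k)}\in C^\infty(\Td\times\Yd)$ and $c_k\in\Rr$, with $(u^{(0)},m^{(0)},c_0)=(u_0,m,\Hb)$ and $\nabla_yu^{(1)}=\nabla_yu_1$, such that, for all integers $n,l\ge0$,
\[
\Big\|u_\ep-\sum_{k=0}^n\ep^k[u^{(k)}]_\ep\Big\|_{C^l}+\Big\|m_\ep-\sum_{k=0}^n\ep^k[m^{(k)}]_\ep\Big\|_{C^l}+\Big|\Hb_\ep-\sum_{k=0}^n\ep^kc_k\Big|\le C_{n,l}\,\ep^{n+1-l}.
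\]
\item[(iii)] If $g=\ln$, then Problem~\ref{P:cell} has a unique solution, which is smooth in $(x,\Lambda,y)$. Moreover, with $m_0=\int_\Yd m\,dy$, the triple $(u_0,m_0,\Hb)$ is the unique solution to Problem~\ref{P:hom}.
\end{enumerate}
\end{theorem}

In the model case, \eqref{eq:rate} turns the weak two-scale convergence of \cite{FGY} into uniform convergence with a rate, for every smooth potential. The variational characterizations of the limit given there also remain true; see Propositions~\ref{p:unique} and \ref{p:log}. The next result answers the question raised in \cite{FGY}.

\begin{theorem}\label{T:cell}
Assume \eqref{eq:model}. There is $C$, depending only on $d$ and $\sup_x\|V(x,\cdot)\|_{C^3}$, such that the solution to Problem~\ref{P:cell} satisfies, for all $(x,\Lambda,y)$,
\[
C^{-1}\le\mt\le C,\qquad|\nabla_y\wt|\le C,\qquad C^{-1}I\le D_\Lambda^2\Ht\le CI.
\]
\end{theorem}

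Theorem~\ref{T:main} is sharp in two respects.

\begin{proposition}\label{p:sharp}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] In the model case, there are $P$, a separable $V$, and $c>0$ such that each of the four terms in \eqref{eq:rate} is at least $c\ep$ for small $\ep$, even with $L^1$ in place of $L^\infty$.
\item[(b)] Let $g=\ln$ and $P=0$. There is a smooth Hamiltonian $H(x,p)$ that satisfies \textup{(A1)}, $D_p^2H\ge I$, and \eqref{eq:subexp} for some $\delta>0$, and for which Problem~\ref{P:eps} has no solution.
\end{enumerate}
\end{proposition}

\begin{remark}
The constants in Theorem~\ref{T:main} depend on $P$. Assumption (A2) forces $g(0^+)=-\infty$. We do not treat couplings such as $g(m)=m^a$, for which the density may vanish.
\end{remark}

For general Hamiltonians, $\Ht$ is not uniformly convex (Remark~\ref{r:degenerate}), so the route of \cite{FGY} is not available. Instead, in Section~\ref{s:var}, we introduce a class of integrands whose ellipticity may degenerate in all directions but one. In Section~\ref{s:bounds}, we prove a gradient bound for this class. In Section~\ref{s:hom}, we show that homogenization preserves the class, which yields a smooth solution to Problem~\ref{P:two}. There, we also prove Theorem~\ref{T:cell} by a separate argument. Section~\ref{s:exp} constructs the expansion, following the classical scheme of \cite{BP,CS}, and Section~\ref{s:proof} justifies it by a fixed-point argument. Section~\ref{s:sharp} contains the examples.

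\begin{notation}
We write $A\asymp B$ if $C^{-1}B\le A\le CB$, in the sense of quadratic forms for matrices. Norms of vectors and matrices are Euclidean, and $|A|$ also denotes the measure of a set $A$. Subscripts $x$, $y$, $z$, $p$, and $\Lambda$ denote derivatives, and repeated indices are summed. For $F\in\Rr^{d+1}$, we write $F=(F',F'')\in\Rr^d\times\Rr$.
\end{notation}

\section{The variational formulation}\label{s:var}

Let $G:\Rr\to\Rr$ be a primitive of $g^{-1}$, with $G=\exp$ if $g=\ln$. Then, $G'>0$ and $G''>0$. For $\xi=(p,c)\in\Rr^{d+1}$, define
\[
\Phi(z,\xi)=c+G(H(z,p)-c),\qquad\mu=g^{-1}(H(z,p)-c),\qquad\cA=D_\xi\Phi=(\mu D_pH,\,1-\mu).
\]
The Hessian of $\Phi$ in $\xi$ is positive definite, because its quadratic form at $(\eta,\tau)$ equals
\[
\mu\,D_p^2H\eta\cdot\eta+G''(H-c)\,(D_pH\cdot\eta-\tau)^2.
\]

Let $X_0\subset L^2(\Td;\Rr^{d+1})$ be the closure of the fields $(\nabla v,c)$, and let $X\subset L^2(\Td\times\Yd;\Rr^{d+1})$ be the closure of the fields $(\nabla v(x)+\nabla_yw(x,y),c)$, where $v$ and $w$ are smooth and $c\in\Rr$. Both spaces are invariant under translations. By Fourier series, a smooth element of $X$ has the above form with unique smooth $v$ and $w$ such that $\int v\,dx=0$ and $\int w\,dy=0$. A smooth field $F$ belongs to $X^\perp$ if and only if
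\[
\div_yF'=0,\qquad\div_x\int_\Yd F'\,dy=0,\qquad\iint F''\,dy\,dx=0.
\]
Set $\xi_\ep=(P+\nabla u_\ep,\Hb_\ep)$ and $\xi_0=(P+\nabla u_0+\nabla_yu_1,\Hb)$. After we eliminate the densities, Problems~\ref{P:eps} and \ref{P:two} read, respectively,
\begin{equation}\label{eq:orth}
\cA(x,\tfrac x\ep,\xi_\ep)\in X_0^\perp\qquad\text{and}\qquad\cA(x,y,\xi_0)\in X^\perp.
\end{equation}

\begin{proposition}\label{p:unique}
Each of Problems~\ref{P:eps} and \ref{P:two} has at most one solution, even if $u_\ep$, $u_0$, and $u_1$ are only required to be $C^2$. A solution $\xi_\ep$ is the unique minimizer of $\int\Phi(x,\frac x\ep,\xi)\,dx$ on $(P,0)+X_0$, and a solution $\xi_0$ is the unique minimizer of $\iint\Phi(x,y,\xi)\,dy\,dx$ on $(P,0)+X$.
\end{proposition}

\begin{proof}
We have $\Phi(z,\xi)\ge\Phi(z,\xi_0)+\cA(z,\xi_0)\cdot(\xi-\xi_0)$, with equality only if $\xi=\xi_0$. If $\xi-\xi_0\in X$, the last term integrates to zero by \eqref{eq:orth}. Thus, $\xi_0$ is the unique minimizer. It determines $u_0$, $u_1$, $\Hb$, and $m$. The proof for $\xi_\ep$ is the same.
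\end{proof}

Next, we isolate the properties of $G(H-c)$ that survive homogenization. For a smooth function $f(z,p)$ on $\mathbb T^n\times\Rr^d$ with $f_{pp}$ positive definite, set
\[
b_f=|f_{pp}^{-1/2}f_{pz}|^2.
\]

\begin{definition}\label{d:adm}
Such a function $f$ is \emph{admissible} if $f\ge1$ and $f$ is of one of the following types.

\emph{Type I.} There are $\beta\in[0,\frac12]$, $C$, and, for every $\delta>0$, $C_\delta$ such that
\begin{gather}
f_p\otimes f_p\le Cff_{pp},\label{eq:I1}\\
|p|\le C_\delta f^{\beta+\delta},\qquad|f_{pp}|\le C_\delta f^{1-2\beta+\delta},\qquad|f_z|+b_f\le C_\delta f^{1+\delta}.\label{eq:I2}
\end{gather}

\emph{Type II.} There are $q\in(1,2)$ and $C$ such that
\[
C^{-1}\jp p^q\le f\le C\jp p^q,\qquad C^{-1}\jp p^{q-2}I\le f_{pp}\le CI,\qquad b_f\le Cf.
\]
\end{definition}

For type I, the only quantitative lower bound on $f_{pp}$ is \eqref{eq:I1}, which has rank one. Type II is needed only for power couplings with subquadratic energy.

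\begin{lemma}\label{l:adm}
For every $c\in\Rr$, the function $f=G(H-c)-G(\min H-c)+1$ is admissible.
\end{lemma}

\begin{proof}
We have $\mu\ge\mu_*:=g^{-1}(\min H-c)>0$, and $tg'(t)\asymp t^a$ on $[\mu_*,\infty)$. Hence,
\[
f=1+\int_{\mu_*}^\mu tg'(t)\,dt\asymp\mu^{1+a},\qquad G''(H-c)=\frac1{g'(\mu)}\asymp\mu^{1-a}.
\]
Moreover,
\[
f_p=\mu H_p,\quad f_z=\mu H_z,\quad f_{pp}=\mu H_{pp}+G''H_p\otimes H_p,\quad f_{pz}=\mu H_{pz}+G''H_p\otimes H_z.
\]
Since $fG''\asymp\mu^2$, \eqref{eq:I1} holds.

Let $a=0$. Then, $f\asymp\mu\asymp G''$ and $H-\min H=g(\mu)-g(\mu_*)\le C(1+\ln f)$. By convexity and coercivity, $|p|\le C(1+H-\min H)$. Thus, $|p|$ and the left-hand side of \eqref{eq:subexp} are bounded by $C_\delta f^\delta$ for every $\delta>0$. Because $f_{pp}\ge\mu H_{pp}$, we obtain \eqref{eq:I2} with $\beta=0$.

Let $a>0$. Integrating the bounds on $H_{pp}$ gives $|H_p|\le C\jp p^{\gamma-1}$ and
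\[
\jp p^\gamma\asymp1+H-\min H=1+g(\mu)-g(\mu_*)\asymp\mu^a.
\]
With $q=\gamma(1+a)/a>1$, it follows that
\[
f\asymp\jp p^q,\qquad f_{pp}\asymp\jp p^{q-2}I,\qquad|f_z|+\jp p|f_{pz}|\le Cf.
\]
Therefore, $f$ is of type I with $\beta=1/q$ if $q\ge2$, and of type II if $q<2$.
\end{proof}

\section{Bounds for admissible integrands}\label{s:bounds}

In this section, $f$ is an admissible integrand on $\Td\times\Rr^d$, and we consider
\begin{equation}\label{eq:EL}
\div f_p(x,P+\nabla u)=0\quad\text{in }\Td.
\end{equation}
By convexity, every smooth solution minimizes $\int_\Td f(x,P+\nabla u)\,dx$.

The proof of the next estimate starts from an integral identity that is used for Moser's iteration in \cite{Ev,FGY}. Here, that identity only controls one directional derivative, so Sobolev's inequality cannot be applied. We replace it by a comparison between $u$ and its local averages, and conclude by De Giorgi's iteration.

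\begin{proposition}\label{p:lip}
Let $u\in C^\infty(\Td)$ solve \eqref{eq:EL}, and set $E=f(x,P+\nabla u)$. For every $\delta>0$,
\[
\max_\Td E\le C_\delta\Big(\int_\Td E\,dx\Big)^{1+\delta}.
\]
For type II, we may take $\delta=0$. The constant depends only on $d$, $\delta$, and the constants in Definition~\ref{d:adm}; in particular, it does not depend on $P$.
\end{proposition}

\begin{proof}
Set $p=P+\nabla u$, $j=f_p(x,p)$, and $S=f_{pp}(x,p)$. In Steps 1--3, $f$ is of type I. Let $M=\max E$ and $L=M^\beta$, and fix $\delta>0$. By \eqref{eq:I1} and \eqref{eq:I2}, there is $W=C_\delta'M^\delta\ge1$ such that, at every point of $\Td\times\Rr^d$ where $f\le2M$,
\begin{equation}\label{eq:W}
|p|\le WL,\qquad|f_p|\le WML^{-1},\qquad|f_{pp}|\le WML^{-2},\qquad|f_x|+b_f\le WM.
\end{equation}
Because $P$ is the mean of $p$, we have $|\nabla u|\le2WL$. For $k\in[\frac12,1]$, let $A(k)=\{E>kM\}$.

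\emph{Step 1: the derivative of $E$ along $j$.} Let $B=S^{-1/2}f_{px}$, so that $|B|^2=b_f$. We have $Dj=SD^2u+S^{1/2}B$ and $\nabla E=D^2u\,j+f_x$. Hence,
\[
(Dj)j=S(\nabla E-f_x)+S^{1/2}Bj.
\]
The matrix $Dj$ is similar to $S^{1/2}D^2u\,S^{1/2}+BS^{1/2}$, whose first term is symmetric. The trace of the square of a matrix is the squared norm of its symmetric part minus that of its skew part. Thus, $\tr((Dj)^2)\ge-|S|b_f$.

Since $\div j=0$, integration by parts gives, for every Lipschitz function $\psi$,
\[
0=\int_\Td\partial_lj_i\,\partial_i(\psi j_l)\,dx=\int_\Td\big(\nabla\psi\cdot(Dj)j+\psi\tr((Dj)^2)\big)\,dx.
\]
We take $\psi=(E-kM)_+\le M$ and use Young's inequality and \eqref{eq:W} to get
\[
\int_{A(k)}S\nabla E\cdot\nabla E\,dx\le C\int_{A(k)}\big(|S||f_x|^2+b_f|j|^2+M|S|b_f\big)\,dx\le CW^3M^3L^{-2}|A(k)|.
\]
By \eqref{eq:I1}, $(j\cdot\nabla E)^2\le CM\,S\nabla E\cdot\nabla E$. Therefore,
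\begin{equation}\label{eq:cacc}
\int_{A(k)}|j\cdot\nabla E|\,dx\le CW^{3/2}M^2L^{-1}|A(k)|.
\end{equation}

\emph{Step 2: comparison with an average.} We claim that, for $\frac12\le k<l\le1$ and $t=l-k$,
\begin{equation}\label{eq:rec}
|A(l)|\le CW^3t^{-3}|A(k)|^{1+1/d}.
\end{equation}
Define $r>0$ by $r^d=8|A(k)|/t$. If $\sqrt d\,Wr>t/8$, then $Wt^{-1-1/d}|A(k)|^{1/d}\ge C^{-1}$, and \eqref{eq:rec} follows from $|A(l)|\le|A(k)|$. So, assume that $\sqrt d\,Wr\le t/8$; in particular, $r<1$.

Let $v(x)$ be the average of $u$ over the cube $Q(x)$ with center $x$ and side $r$. Then, $|u-v|\le CrWL$. Let $x'\in Q(x)$. Along the segment from $x'$ to $x$, the function $f(\cdot,p(x'))$ starts at $E(x')\le M$, and its gradient is at most $WM$ as long as its value is at most $2M$. Hence, $f(x,p(x'))\le E(x')+tM/8$. By Jensen's inequality,
\[
f(x,P+\nabla v(x))\le r^{-d}\int_{Q(x)}E\,dx'+\frac{tM}8\le kM+Mr^{-d}|A(k)|+\frac{tM}8=\Big(k+\frac t4\Big)M.
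\]
The convexity of $f$ now gives
\[
j\cdot\nabla(u-v)\ge E-f(x,P+\nabla v)\ge\frac{tM}4\quad\text{in }A\big(k+\tfrac t2\big).
\]
Let $\chi=\min\{1,\frac2{tM}(E-(k+\frac t2)M)_+\}$. Using $\div j=0$ and \eqref{eq:cacc}, we find
\[
\frac{tM}4|A(l)|\le\int_\Td\chi\,j\cdot\nabla(u-v)\,dx=-\int_\Td(u-v)\,j\cdot\nabla\chi\,dx\le\frac{Cr}tW^{5/2}M|A(k)|.
\]
By the definition of $r$, this implies \eqref{eq:rec}.

\emph{Step 3: iteration.} Let $a_n=|A(\frac34-2^{-n-2})|$. By \eqref{eq:rec}, $a_{n+1}\le C_0W^38^na_n^{1+1/d}$. If $a_0\le(C_0W^3)^{-d}8^{-d^2}$, then $a_n\le8^{-dn}a_0$ by induction, and so $|A(\frac34)|=0$. This is impossible because $A(\frac34)$ is open and nonempty. Hence,
\begin{equation}\label{eq:dens}
|A(\tfrac12)|\ge C^{-1}W^{-3d}.
\end{equation}
It follows that $\int E\,dx\ge C_\delta^{-1}M^{1-3d\delta}$. As $\delta$ is arbitrary, the result holds for type I.

\emph{Step 4: type II.} Now let $L=\max|p|$. We may assume that $L\ge1$, since otherwise $1\le E\le C$. Choose a unit vector $e$ such that $v=e\cdot p$ has maximum $L$, and redefine $A(k)=\{v>kL\}$. Differentiating \eqref{eq:EL} gives $\div(S\nabla v+f_{px}e)=0$. Testing with $(v-kL)_+$, we obtain
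\[
C^{-1}L^{q-2}\int_{A(k)}|\nabla v|^2\,dx\le\int_{A(k)}S\nabla v\cdot\nabla v\,dx\le\int_{A(k)}b_f\,dx\le CL^q|A(k)|.
\]
If $|A(k)|\le\frac12$, the Sobolev--Poincar\'e inequality yields
\[
(l-k)L|A(l)|\le\int_\Td(v-kL)_+\,dx\le C|A(k)|^{1/d}\int_{A(k)}|\nabla v|\,dx\le CL|A(k)|^{1+1/d}.
\]
Thus, \eqref{eq:rec} holds with $W=1$; it is trivial if $|A(k)|>\frac12$. By Step 3, \eqref{eq:dens} holds with $W=1$. Therefore, $\int E\,dx\ge C^{-1}L^q\ge C^{-1}\max E$.
\end{proof}

\begin{proposition}\label{p:exist}
For every $P\in\Rr^d$, \eqref{eq:EL} has a unique smooth solution with zero mean.
\end{proposition}

\begin{proof}
Uniqueness follows from strict convexity. For existence, we use the continuation method. Let $\pi(x)$ be the minimum point of $f(x,\cdot)$, which is smooth by the implicit function theorem. For $t\in[0,1]$, set
\[
f^t(x,p)=f\big(x,p+(1-t)(\pi(x)-P)\big).
\]
We have $|f^t_x|\le|f_x|+C|f_p|$ and $b_{f^t}\le2b_f+C|f_{pp}|$, where the right-hand sides are evaluated at the shifted point. For type I, $|f_p|\le C_\delta f^{1+\delta}$ by \eqref{eq:I1} and \eqref{eq:I2}. Hence, $f^t$ is admissible with constants independent of $t$.

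Consider the set of $t$ for which \eqref{eq:EL}, with $f^t$ in place of $f$, has a solution in $C^{2,1/2}(\Td)$ with zero mean. Such solutions are smooth by Schauder theory. The set contains $0$, with $u=0$. It is open by the implicit function theorem, because $\div(f^t_{pp}\nabla\,\cdot)$ is an isomorphism between the zero-mean subspaces of $C^{2,1/2}$ and $C^{0,1/2}$.

By minimality, any solution satisfies $\int f^t(x,P+\nabla u)\,dx\le\int f^t(x,P)\,dx\le C$. Proposition~\ref{p:lip} and coercivity then bound $\nabla u$ uniformly in $t$. Thus, each $u_{x_l}$ is a bounded solution of a uniformly elliptic equation $\div(f^t_{pp}\nabla u_{x_l}+f^t_{px_l})=0$ with bounded data. The De Giorgi--Nash estimate \cite[Theorem~8.24]{GT} bounds $\nabla u$ in a H\"older space, and the Schauder estimates \cite[Chapter~6]{GT} bound $u$ in every $C^k$. Hence, the set is also closed, and it contains $1$.
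\end{proof}

\section{The homogenized problem}\label{s:hom}

\subsection{The cell problem}
Let $f(x,y,p)$ be admissible on $\Td\times\Yd\times\Rr^d$. For each $x$, the integrand $f(x,\cdot,\cdot)$ is admissible with the same constants. By Proposition~\ref{p:exist}, there is a unique smooth $\wt(x,\Lambda,\cdot)$ with zero mean such that
\begin{equation}\label{eq:cell}
\div_yf_p(x,y,K)=0,\qquad K=\Lambda+\nabla_y\wt.
\end{equation}
The implicit function theorem, applied in $C^{k,1/2}$ for every $k\ge2$, shows that $\wt$ is smooth in $(x,\Lambda,y)$. Define
\[
\ft(x,\Lambda)=\int_\Yd f(x,y,K)\,dy.
\]

\begin{proposition}\label{p:stable}
The function $\ft$ is admissible, and of the same type as $f$.
\end{proposition}

\begin{proof}
Below, $f$ and its derivatives are evaluated at $(x,y,K)$, and integrals are over $\Yd$. For $\eta\in\Rr^d$, let $\widehat\eta=(\eta\cdot D_\Lambda)K$. This field is the sum of $\eta$ and a periodic gradient, and $\div_y(f_{pp}\widehat\eta)=0$. By \eqref{eq:cell},
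\begin{equation}\label{eq:first}
\ft_x=\int f_x,\qquad\ft_\Lambda\cdot\eta=\int f_p\cdot\eta=\int f_p\cdot\widehat\eta.
\end{equation}
Differentiating these identities in $\Lambda$ gives $\eta\cdot\ft_{\Lambda x_l}=\int f_{px_l}\cdot\widehat\eta$ and
\begin{equation}\label{eq:second}
\ft_{\Lambda\Lambda}\eta\cdot\eta=\int f_{pp}\widehat\eta\cdot\widehat\eta=\min_{\chi\in C^\infty(\Yd)}\int f_{pp}(\eta+\nabla\chi)\cdot(\eta+\nabla\chi).
\end{equation}
In particular, $\ft_{\Lambda\Lambda}$ is positive definite and $\ft_{\Lambda\Lambda}\le\int f_{pp}$. By the Cauchy--Schwarz inequality,
\[
(\eta\cdot\ft_{\Lambda x_l})^2\le(\ft_{\Lambda\Lambda}\eta\cdot\eta)\int|f_{pp}^{-1/2}f_{px_l}|^2,\qquad\text{and so}\qquad b_{\ft}\le\int b_f.
\]

Suppose that $f$ is of type I. By \eqref{eq:I1}, \eqref{eq:first}, and the Cauchy--Schwarz inequality,
\[
(\ft_\Lambda\cdot\eta)^2\le C\int f\int f_{pp}\widehat\eta\cdot\widehat\eta=C\ft\,\ft_{\Lambda\Lambda}\eta\cdot\eta.
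\]
Proposition~\ref{p:lip} gives $\max_yf\le C_\delta\ft^{1+\delta}$ for every $\delta>0$. The exponents in \eqref{eq:I2} are positive, and $|\Lambda|\le\max_y|K|$. Hence, \eqref{eq:I2} passes from $f$ to $\ft$.

Suppose that $f$ is of type II. Jensen's inequality and minimality give $\ft\asymp\jp\Lambda^q$. By Proposition~\ref{p:lip}, $\jp K\le C\jp\Lambda$. Since $q<2$, \eqref{eq:second} yields $\ft_{\Lambda\Lambda}\ge C^{-1}\jp\Lambda^{q-2}I$. The bounds $\ft_{\Lambda\Lambda}\le CI$ and $b_{\ft}\le C\ft$ follow from the inequalities above.
\end{proof}

\subsection{Existence for the limit problems}

\begin{proposition}\label{p:two}
Problems~\ref{P:eps} and \ref{P:two} have unique solutions.
\end{proposition}

\begin{proof}
Uniqueness was shown in Proposition~\ref{p:unique}. Fix $c\in\Rr$, and let $f$ be as in Lemma~\ref{l:adm}. By Propositions~\ref{p:stable} and \ref{p:exist}, there is a smooth $u^c$ with zero mean such that $\div\ft_\Lambda(x,P+\nabla u^c)=0$. Set $w^c(x,y)=\wt(x,P+\nabla u^c(x),y)$. By \eqref{eq:cell} and \eqref{eq:first}, the field $j=f_p(x,y,P+\nabla u^c+\nabla_yw^c)$ satisfies
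\[
\div_yj=0,\qquad\div_x\int_\Yd j\,dy=0.
\]
By convexity, $(u^c,w^c)$ attains
\[
J(c)=\inf_{u,w\text{ smooth}}\iint\Phi\big(x,y,(P+\nabla u+\nabla_yw,c)\big)\,dy\,dx.
\]
The function $J$ is finite and convex, and hence continuous. Because $G'$ takes the values $\frac12$ and $2$, we have $G(s)\ge\max\{s/2,2s\}-C$. Therefore, $J(c)\ge c+G(\min H-c)\ge|c|/2-C$, and $J$ has a minimum point $\Hb$. Let $(u_0,u_1)=(u^{\Hb},w^{\Hb})$. Differentiating the double integral in $c$, with $(u,w)=(u_0,u_1)$ fixed, gives $\iint(1-\mu)\,dy\,dx=0$. Thus, Problem~\ref{P:two} is solved with $m=\mu$.

For fixed $\ep$, the Hamiltonian $(x,y,p)\mapsto H(x,\frac x\ep,p)$ also satisfies our assumptions. It does not depend on $y$, so $\wt=0$, and the same construction solves Problem~\ref{P:eps}.
\end{proof}

\begin{proposition}\label{p:log}
Statement \textup{(iii)} of Theorem~\ref{T:main} holds. Moreover, for $g=\ln$, $u_0$ minimizes $\int_\Td e^{\Ht(x,P+\nabla u)}dx$, and the minimum is $e^{\Hb}$.
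\end{proposition}

\begin{proof}
For $c=0$, the integrand $f$ differs from $e^H$ by a constant. Hence, Problem~\ref{P:cell} is equivalent to \eqref{eq:cell}, with $\Ht=\ln\int e^{H(x,y,K)}dy$ and $\mt=e^{H(x,y,K)-\Ht}$. Also, $e^{\Ht}$ differs from $\ft$ by a constant, and \eqref{eq:first} gives $D_\Lambda\Ht=\int\mt D_pH\,dy$.

Set $\Lambda=P+\nabla u_0(x)$. The first and third equations of Problem~\ref{P:two} show that $u_1=\wt(x,\Lambda,\cdot)$ and $m=m_0\mt$, with $m_0=e^{\Ht(x,\Lambda)-\Hb}$. The second equation then becomes the transport equation of Problem~\ref{P:hom}. That equation is the Euler--Lagrange equation of the strictly convex functional in the statement, which gives minimality and uniqueness. The value of the minimum follows from $\int m_0\,dx=1$.
\end{proof}

\subsection{Lower bounds for $\mt$}
For large $\Lambda$, the cell problem resembles a time-dependent MFG in which $\Lambda\cdot\nabla$ is the time derivative. For such games, P.-L.~Lions obtained gradient bounds by Bernstein's method, with a function of the solution as a barrier; see \cite{Mu}. We borrow this idea. The additional difficulty is the term $\Lambda\cdot\nabla V$, which is unbounded. We remove it by subtracting an average of $V$ in the direction $\Lambda$.

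\begin{proof}[Proof of Theorem~\ref{T:cell}]
Fix $x$ and $\Lambda$. Write $w=\wt$, $K=\Lambda+\nabla w$, $h=\ln\mt$, and $\partial=\Lambda\cdot\nabla$, with all derivatives taken in $y$. Constants depend only on $d$ and $\|V(x,\cdot)\|_{C^3}$. Jensen's inequality and minimality give $|\Ht-\frac12|\Lambda|^2|\le\|V\|_{L^\infty}$. Hence,
\begin{equation}\label{eq:h}
\big|h-\partial w-\tfrac12|\nabla w|^2\big|\le C.
\end{equation}
The transport equation reads
\begin{equation}\label{eq:tr}
\Delta w+K\cdot\nabla h=0,\qquad\text{where}\quad\nabla h=D^2w\,K+\nabla V.
\end{equation}

\emph{Step 1: a bound for $w$.} For $\eta\in[0,1]^d$, \eqref{eq:h} gives $(\Lambda+\eta)\cdot\nabla w\le h+C$. We integrate this along $t\mapsto y\pm t(\Lambda+\eta)$, $0\le t\le1$, and average in $\eta$. Since $w$ has zero mean, we obtain
\[
\mp w(y)\le C+\int_0^1\int_{[0,1]^d}h\big(y\pm t(\Lambda+\eta)\big)\,d\eta\,dt.
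\]
By Jensen's inequality and $\int e^h\,dy=1$, the inner integral is at most $\ln t^{-d}$. Thus, $|w|\le C$.

\emph{Step 2: removing the large term.} For $N\ge1$, to be chosen, let
\[
\phi(y)=\frac12\int_\Rr\operatorname{sgn}(t)\,e^{-N|t|}\,V(x,y+t\Lambda)\,dt.
\]
Integration by parts gives $\partial\phi+V=\frac N2\int_\Rr e^{-N|t|}V(x,y+t\Lambda)\,dt$. Consequently,
\[
\partial^2\phi+\partial V=N^2\phi,\qquad\|\phi\|_{C^3}\le C/N,\qquad\|\partial\phi\|_{C^3}\le C.
\]
Let $v=w-\phi$. Then, $|v|\le C_1$, with $C_1\ge1$ independent of $N$. By \eqref{eq:tr},
\begin{equation}\label{eq:v}
(I+K\otimes K):D^2v=\rho(y,\nabla w),
\end{equation}
where
\[
\rho(y,\eta)=-N^2\phi-\Delta\phi-\eta\cdot\nabla(V+2\partial\phi)-D^2\phi\,\eta\cdot\eta.
\]
Set $\sigma=|\nabla v|$, $Y=D^2v\,K$, and $T=K\cdot\nabla v$. At $\eta=\nabla w$, we have
\[
|\rho|+|\rho_y|\le C(N+\sigma^2/N),\qquad|\rho_\eta|\le C(1+\sigma/N).
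\]
Consider the elliptic operator $\cL=(I+K\otimes K):D^2+(2Y-\rho_\eta)\cdot\nabla$. Equation \eqref{eq:v} and its derivatives give
\[
\cL v=\rho+(2Y-\rho_\eta)\cdot\nabla v,\qquad\cL v_{y_l}=\rho_{y_l}-(2Y-\rho_\eta)\cdot\nabla\phi_{y_l}.
\]
Therefore, by Young's inequality,
\begin{align}
\cL(\sigma^2/2)&\ge|D^2v|^2+\tfrac12|Y|^2-C\sigma(N+\sigma^2/N),\label{eq:L1}\\
\cL(v^2/2)&\ge\sigma^2+T^2+2v\,Y\cdot\nabla v-C(N+\sigma^2/N).\label{eq:L2}
\end{align}

\emph{Step 3: a bound for $\nabla w$.} Let $\theta=\max\sigma$, and assume that $\theta\ge1$. Set $\kappa=1/(4C_1^2)$, and consider a maximum point of $\sigma^2+\kappa\theta v^2$. There, $\sigma^2\ge\theta^2-\theta/4\ge\frac34\theta^2$ and $D^2v\,\nabla v=-\kappa\theta v\nabla v$. Taking the inner product of the last identity with $K$ gives $Y\cdot\nabla v=-\kappa\theta vT$. Hence,
\[
2v\,Y\cdot\nabla v\ge-\tfrac12\theta|T|\ge-T^2-\tfrac1{16}\theta^2.
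\]
At this point, \eqref{eq:L1} and \eqref{eq:L2} yield
\[
0\ge\tfrac12\cL(\sigma^2+\kappa\theta v^2)\ge\tfrac12\kappa\theta^3-C\theta(N+\theta^2/N).
\]
Here, $C$ does not depend on $N$. We fix $N$ so large that $C/N\le\kappa/4$, and get $\theta\le C$. Thus, $|\nabla w|\le C$.

\emph{Step 4: a bound for $h$.} By \eqref{eq:tr}, $\Delta h=|D^2w|^2-K\cdot\nabla(K\cdot\nabla h)+\Delta V$; that is,
\[
(I+K\otimes K):D^2h+(D^2w\,K)\cdot\nabla h=|D^2w|^2+\Delta V.
\]
The field $D^2\phi\,K=\nabla\partial\phi+D^2\phi\,\nabla w$ is bounded. So, both $D^2w\,K$ and $\nabla h$ differ from $Y$ by bounded terms, and
\[
|\cL h|\le C(1+|D^2v|^2+|Y|^2).
\]
By \eqref{eq:L1} and \eqref{eq:L2}, for a sufficiently large constant $\lambda$, the functions $F_\pm=\pm h+\lambda\sigma^2+v^2/2$ satisfy $\cL F_\pm\ge T^2-C$. Hence, $|T|\le C$ at their maximum points. Also, $|T-h|\le C$ everywhere, by \eqref{eq:h} and Step 3. It follows that $\max F_\pm\le C$, and so $|h|\le C$.

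\emph{Step 5: convexity.} For every periodic $\chi$, we have $D_\Lambda\Ht\cdot\eta=\int\mt K\cdot(\eta+\nabla\chi)\,dy$. Thus, \eqref{eq:second} becomes
\[
D_\Lambda^2\Ht\eta\cdot\eta=\min_\chi\int_\Yd\mt\Big(|\eta+\nabla\chi|^2+\big(K\cdot(\eta+\nabla\chi)-D_\Lambda\Ht\cdot\eta\big)^2\Big)dy.
\]
The right-hand side is at least $|\eta|^2\min\mt$. The choice $\chi=0$ shows that it is at most $C|\eta|^2$, because $K-D_\Lambda\Ht=\nabla w-\int\mt\nabla w\,dy$ is bounded.
\end{proof}

\begin{remark}\label{r:degenerate}
Theorem~\ref{T:cell} does not extend to oscillating metrics. Let $d=2$ and $H=\frac12(\alpha(y_2)p_1^2+p_2^2)$, with $\alpha>0$ smooth and nonconstant. For $\Lambda=(\lambda,0)$, we have $\wt=0$, and $\mt$ is proportional to $e^{\lambda^2\alpha/2}$. By \eqref{eq:second}, $\Ht_{\Lambda_2\Lambda_2}=(\int\mt^{-1}dy)^{-1}$, which decays exponentially in $\lambda^2$. Theorem~\ref{T:main} nevertheless applies to this Hamiltonian.
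\end{remark}

\section{Asymptotic expansions}\label{s:exp}

The following linear estimate is used both to construct the expansion and to justify it.

\begin{lemma}\label{l:lin}
Let $\mathbb T=\Rr^n/\lambda\Zz^n$, and let $Z$ be a closed, translation-invariant subspace of $L^2(\mathbb T;\Rr^{d+1})$. Let $\cB$ be a smooth field of symmetric matrices with $\cB\ge\theta I$, $\theta>0$, and let $s\ge0$ be an integer. For every $R\in H^s(\mathbb T;\Rr^{d+1})$, there is a unique $\zeta\in Z$ such that $\cB\zeta+R\in Z^\perp$. Moreover, $\|\zeta\|_{H^s}\le C\|R\|_{H^s}$, where $C$ depends only on $n$, $d$, $s$, $\theta$, and $\|\cB\|_{C^s}$, and not on $\lambda$.
\end{lemma}

\begin{proof}
For $s=0$, this is the Lax--Milgram theorem. Let $s\ge1$. Translations preserve $Z$ and $Z^\perp$, so we may apply the case $s=0$ to difference quotients. It follows that $\partial_i\zeta\in Z$ exists and solves the same problem with $\partial_iR+(\partial_i\cB)\zeta$ in place of $R$. Induction on $s$ completes the proof.
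\end{proof}

We look for $u_\ep$ and $\Hb_\ep$ in the form $\sum_k\ep^k(v_k+\ep[w_k]_\ep)$ and $\sum_k\ep^kc_k$, where $v_k=v_k(x)$, $w_k=w_k(x,y)$, and $(v_0,w_0,c_0)=(u_0,u_1,\Hb)$. Formally, $\xi_\ep=\sum_k\ep^k[\xi_k]_\ep$, with $\xi_0$ as in Section~\ref{s:var} and
\[
\xi_k=(\nabla v_k+\nabla_yw_k+\nabla_xw_{k-1},\,c_k),\qquad k\ge1.
\]
Let $\cA_k(z)$ be the coefficient of $\ep^k$ in the Taylor expansion of $\cA(z,\sum_i\ep^i\xi_i(z))$. Then, $\cA_0=\cA(z,\xi_0)$ and, for $k\ge1$,
\[
\cA_k=\cB_0\xi_k+R_k,\qquad\cB_0=D_\xi^2\Phi(z,\xi_0),
\]
where $R_k$ is a smooth function of $z,\xi_0,\dots,\xi_{k-1}$. We set $\cA_{-1}=0$.

\begin{proposition}\label{p:formal}
There are smooth $v_k$ and $w_k$, with $\int v_k\,dx=0$ and $\int w_k\,dy=0$, and numbers $c_k$ such that, for all $k\ge0$,
\begin{equation}\label{eq:hier}
\div_y\cA_k'+\div_x\cA_{k-1}'=0,\qquad\div_x\int_\Yd\cA_k'\,dy=0,\qquad\iint\cA_k''\,dy\,dx=0.
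\end{equation}
\end{proposition}

\begin{proof}
For $k=0$, this is Problem~\ref{P:two}. Assume that \eqref{eq:hier} holds at order $k-1$. Then, $\div_x\cA_{k-1}'$ has zero mean in $y$. So, $\Gamma=\nabla_y\Delta_y^{-1}\div_x\cA_{k-1}'$ is smooth and has zero mean in $y$, and \eqref{eq:hier} is equivalent to $\cA_k+(\Gamma,0)\in X^\perp$. We apply Lemma~\ref{l:lin} on $\Td\times\Yd$, for every $s$, with $Z=X$, $\cB=\cB_0$, and
\[
R=R_k+\cB_0(\nabla_xw_{k-1},0)+(\Gamma,0).
\]
The solution is a smooth element of $X$, and we write it as $(\nabla v_k+\nabla_yw_k,c_k)$.
\end{proof}

\section{Two-scale homogenization in any dimension}\label{s:proof}

We measure errors at the microscopic scale. For a function $F$ on $\Td$, let
\[
\|F\|_{s,\ep}=\|F(\ep\,\cdot)\|_{H^s(\Rr^d/\ep^{-1}\Zz^d)}.
\]
The large torus is a union of unit cubes. Hence, uniformly in $\ep$,
\begin{equation}\label{eq:emb}
\|F\|_{C^l}\le C\ep^{-l}\|F\|_{s,\ep}\quad\text{if }s>l+\tfrac d2,\qquad\|[\varphi]_\ep\|_{s,\ep}\le C\ep^{-d/2}\|\varphi\|_{C^s}.
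\end{equation}
Moreover, if $\varphi$ is smooth, the decay of its Fourier coefficients gives
\begin{equation}\label{eq:mean}
\int_\Td[\varphi]_\ep\,dx=\sum_{\nu\in\Zz^d}\widehat\varphi(-\nu/\ep,\nu)=\iint\varphi\,dy\,dx+O(\ep^k)\quad\text{for every }k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Existence, uniqueness, and (iii) were proved in Propositions~\ref{p:two} and \ref{p:log}. To prove (ii), fix $n$ and $l$, set $N=n+d+1$, and fix an integer $s>l+1+d/2$. It suffices to consider small $\ep$, because only finitely many values of $\ep$ exceed a given threshold.

\emph{Step 1: an approximate solution.} Define
\[
U=\sum_{k=0}^N\ep^k(v_k+\ep[w_k]_\ep),\qquad\Xi=\Big(P+\nabla U,\sum_{k=0}^N\ep^kc_k\Big)=\sum_{k=0}^N\ep^k[\xi_k]_\ep+\ep^{N+1}[(\nabla_xw_N,0)]_\ep.
\]
Write $\cA^\ep(\xi)=\cA(x,\frac x\ep,\xi)$ and $F=\sum_{k=0}^N\ep^k[\cA_k]_\ep$. By Taylor's theorem and \eqref{eq:emb},
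\begin{equation}\label{eq:taylor}
\|\cA^\ep(\Xi)-F\|_{s,\ep}\le C\ep^{N+1-d/2}.
\end{equation}
By \eqref{eq:hier} and \eqref{eq:mean}, $\div F'=\ep^N[\div_x\cA_N']_\ep$ and $\int F''\,dx=O(\ep^N)$. The orthogonal projection onto $X_0$ is $\Pi F=(\nabla\Delta^{-1}\div F',\int F''\,dx)$. Both $\Pi$ and $\nabla\Delta^{-1}$ are Fourier multipliers on $\Td$ of norm at most one, so they do not increase $\|\cdot\|_{s,\ep}$. Therefore,
\begin{equation}\label{eq:res}
\|\Pi\cA^\ep(\Xi)\|_{s,\ep}\le C\ep^{N-d/2}.
\end{equation}

\emph{Step 2: an exact solution nearby.} Set
\[
\cB=D_\xi\cA^\ep(\Xi),\qquad Q(\zeta)=\cA^\ep(\Xi+\zeta)-\cA^\ep(\Xi)-\cB\zeta.
\]
After the rescaling $x=\ep y$, all derivatives of $\Xi$ are bounded uniformly in $\ep$. Hence, $\cB\ge\theta I$ and the rescaled $\cB$ is bounded in $C^s$, with constants independent of $\ep$. Because $s>d/2$, the composition operator $Q$ is of class $C^2$ on $H^s$ of each unit cube. Its second derivative is bounded on the unit ball, uniformly in the cube and in $\ep$. Also, $Q(0)=0$ and $DQ(0)=0$. Summing over the cubes, we get
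\begin{equation}\label{eq:Q}
\|Q(\zeta_1)-Q(\zeta_2)\|_{s,\ep}\le C\big(\|\zeta_1\|_{s,\ep}+\|\zeta_2\|_{s,\ep}\big)\|\zeta_1-\zeta_2\|_{s,\ep}
\end{equation}
whenever $\|\zeta_1\|_{s,\ep}\le1$ and $\|\zeta_2\|_{s,\ep}\le1$.

For $\zeta\in X_0\cap H^s$, let $\mathcal T\zeta\in X_0$ be the solution of
\[
\cB\,\mathcal T\zeta+\Pi\cA^\ep(\Xi)+Q(\zeta)\in X_0^\perp.
\]
We apply Lemma~\ref{l:lin} on the large torus. By \eqref{eq:res} and \eqref{eq:Q}, for a suitable $C_*$ and all small $\ep$, the map $\mathcal T$ is a contraction of the ball $\{\|\zeta\|_{s,\ep}\le C_*\ep^{N-d/2}\}$ into itself. Its fixed point $\zeta$ belongs to $C^1$ and satisfies $\cA^\ep(\Xi+\zeta)\in X_0^\perp$. By \eqref{eq:orth} and Proposition~\ref{p:unique}, $\xi_\ep=\Xi+\zeta$. Since $N-d/2\ge n+1$, we obtain
\begin{equation}\label{eq:close}
\|\xi_\ep-\Xi\|_{s,\ep}+\|\cA^\ep(\xi_\ep)-F\|_{s,\ep}\le C\ep^{n+1},
\end{equation}
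where we used \eqref{eq:taylor} and \eqref{eq:Q} for the second term.

\emph{Step 3: conclusion.} For $k\ge1$, define $u^{(k)}=v_k+w_{k-1}$ and $m^{(k)}=-\cA_k''$. We have $m_\ep=1-(\cA^\ep(\xi_\ep))''$ and $m=1-\cA_0''$. By \eqref{eq:mean}, the mean of $u_\ep-U$ is $O(\ep^{n+1})$. Thus, \eqref{eq:close} and \eqref{eq:emb} give
\[
\|u_\ep-U\|_{C^l}+\Big\|m_\ep-\sum_{k=0}^N\ep^k[m^{(k)}]_\ep\Big\|_{C^l}+\Big|\Hb_\ep-\sum_{k=0}^N\ep^kc_k\Big|\le C\ep^{n+1-l}.
\]
The terms of order greater than $n$ in these sums are $O(\ep^{n+1-l})$ in $C^l$. This proves (ii).

The cases $(n,l)=(0,0)$ and $(n,l)=(1,1)$ give \eqref{eq:rate}. The uniform bounds in (i) follow from \eqref{eq:rate} and $\min m>0$.
\end{proof}

\section{Optimality}\label{s:sharp}

\begin{proof}[Proof of Proposition~\ref{p:sharp}\,\textup{(a)}]
Let $V_0$ be smooth, $1$-periodic, and nonconstant. Take $V(x,y)=V_0(x_2+y_1)$ and $P=e_1+e_2$. For $s\in\Rr$, let $(\omega(s,t),\mu(s,t),\mathcal H(s))$ solve the one-dimensional cell problem
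\[
\tfrac12(s+\omega_t)^2+V_0(t)=\ln\mu+\mathcal H(s),\qquad\mu\,(s+\omega_t)=J(s),\qquad\int_0^1\mu\,dt=1,\qquad\int_0^1\omega\,dt=0.
\]
As in \cite{FGY,GNP}, we use that the current $J$ is constant in $t$. By Proposition~\ref{p:log} and its proof, the solution is smooth in $s$, and $\mathcal H'=J$. Also, $J\int_0^1\mu^{-1}dt=s$.

Let $s=1$. The function $\mu$ is not constant, since otherwise $\omega_t=0$ and $V_0$ would be constant. Hence, $0<J(1)<1$ by Jensen's inequality, and $\omega_t=J/\mu-1\not\equiv0$. Moreover, $\mu_s\not\equiv0$. Otherwise, differentiating $J^2/(2\mu^2)+V_0=\ln\mu+\mathcal H$ in $s$ would give $\mu^2=J'(1)$, a constant.

Set $k=\ep^{-1}e_1+e_2$ and $s_\ep=P\cdot k/|k|=1+\ep+O(\ep^2)$. Direct substitution shows that the solutions to Problems~\ref{P:eps} and \ref{P:two} are
\begin{gather*}
u_\ep=|k|^{-1}\omega(s_\ep,k\cdot x),\qquad m_\ep=\mu(s_\ep,k\cdot x),\qquad\Hb_\ep=1-\tfrac12s_\ep^2+\mathcal H(s_\ep),\\
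u_0=0,\qquad u_1=\omega(1,x_2+y_1),\qquad m=\mu(1,x_2+y_1),\qquad\Hb=\tfrac12+\mathcal H(1).
\end{gather*}
Up to uniform errors of order $\ep^2$, the quantities $u_\ep-u_0$, $\partial_{x_2}u_\ep-\partial_{x_2}u_0-[\partial_{y_2}u_1]_\ep$, $m_\ep-[m]_\ep$, and $\Hb_\ep-\Hb$ are, respectively,
\[
\ep\,\omega(1,k\cdot x),\qquad\ep\,\omega_t(1,k\cdot x),\qquad\ep\,\mu_s(1,k\cdot x),\qquad\ep\,(J(1)-1).
\]
Because $k\cdot x$ is uniformly distributed modulo $1$, each of them has $L^1$ norm equal to a positive multiple of $\ep$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sharp}\,\textup{(b)}]
We prescribe a singular weak solution and build the Hamiltonian around it. Let $r$ be the distance to $\Sigma=\{x_1=x_2=0\}$, and let $\ell=\frac12\sqrt{\ln(1/r)}$. Choose functions $u$ and $\psi$ of $(x_1,x_2)$, smooth on $\Td\setminus\Sigma$, such that $u=x_1\ell$ and $\psi=x_2r^{-1/2}$ for small $r$. Then, $u\in W^{1,2}(\Td)$, and the field $j=(\psi_{x_2},-\psi_{x_1},0,\dots,0)$ belongs to $L^2$ and is divergence-free. Set
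\[
\mu=e^{1+|\nabla u|^2/2},\qquad\nu=j/\mu-\nabla u.
\]
Let $\vartheta$ be a smooth convex function that vanishes on $(-\infty,-2]$ and equals $1+t$ for $t\ge0$; for instance, an even mollification of $(1+t)_+$. Define
\[
H(x,p)=\tfrac12|p|^2+\vartheta\big(\nu(x)\cdot(p-\nabla u(x))\big)\quad\text{for }x\notin\Sigma,
\]
and $H=\frac12|p|^2$ for $x\in\Sigma$. Then, $H\ge\frac12|p|^2$ and $D_p^2H\ge I$.

As $r\to0$, we have
\[
\nabla u=\ell e_1+o(1),\qquad\mu=r^{-1/8+o(1)},\qquad j_1\ge\tfrac12r^{-1/2},\qquad|j_2|\le\tfrac14r^{-1/2}.
\]
Hence, $|\nu|\to\infty$, and $\nu_1\ge|\nu|/2$ for small $r$. If $r$ is small and the argument of $\vartheta$ is at least $-2$, then
\[
|\nu||p|\ge\nu\cdot\nabla u-2\ge|\nu|(\ell/2-1),\qquad\text{and so}\qquad r^{-1}=e^{4\ell^2}\le Ce^{C|p|^2}\le Ce^{2CH}.
\]
In particular, $H=\frac12|p|^2$ near every point of $\Sigma\times\Rr^d$, and $H$ is smooth. Moreover, $\vartheta'$ and $\vartheta''$ are bounded, while $\nu$, $\nabla u$, and their first derivatives are $O(r^{-2})$. Therefore, \eqref{eq:subexp} holds for some large $\delta$.

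By construction, $e^{H(x,\nabla u)}D_pH(x,\nabla u)=\mu(\nabla u+\nu)=j$ on $\Td\setminus\Sigma$. Suppose that Problem~\ref{P:eps} has a solution $\widehat u$. Then, $\widehat\jmath=e^{H(x,\nabla\widehat u)}D_pH(x,\nabla\widehat u)$ is smooth and divergence-free, so
\[
\int_\Td(j-\widehat\jmath)\cdot\nabla(u-\widehat u)\,dx=0.
\]
The strict convexity of $e^H$ in $p$ gives $\nabla u=\nabla\widehat u$ almost everywhere. This is a contradiction because $\nabla u$ is unbounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} N.~Bakhvalov and G.~Panasenko, \emph{Homogenisation: Averaging Processes in Periodic Media}, Kluwer, 1989.

\bibitem{CD} L.~Carbone and R.~De Arcangelis, \emph{Unbounded Functionals in the Calculus of Variations}, Chapman \& Hall/CRC, 2002.

\bibitem{CDM} A.~Cesaroni, N.~Dirr, and C.~Marchi, Homogenization of a mean field game system in the small noise limit, \emph{SIAM J. Math. Anal.} 48 (2016), 2701--2729.

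\bibitem{CS} K.~D.~Cherednichenko and V.~P.~Smyshlyaev, On full two-scale expansion of the solutions of nonlinear periodic rapidly oscillating problems and higher-order homogenised variational problems, \emph{Arch. Ration. Mech. Anal.} 174 (2004), 385--442.

\bibitem{CG} N.~Clozeau and A.~Gloria, Quantitative nonlinear homogenization: control of oscillations, arXiv:2104.04263.

\bibitem{Ev} L.~C.~Evans, Some new PDE methods for weak KAM theory, \emph{Calc. Var. Partial Differential Equations} 17 (2003), 159--177.

\bibitem{FGY} R.~Ferreira, D.~Gomes, and X.~Yang, Two-scale homogenization of a stationary mean-field game, \emph{ESAIM Control Optim. Calc. Var.} 26 (2020), article 17. References are to the version arXiv:1905.02046.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{GNP} D.~Gomes, L.~Nurbekyan, and M.~Prazeres, One-dimensional stationary mean-field games with local coupling, \emph{Dyn. Games Appl.} 8 (2018), 315--351.

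\bibitem{HMC} M.~Huang, R.~P.~Malham\'e, and P.~E.~Caines, Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle, \emph{Commun. Inf. Syst.} 6 (2006), 221--251.

\bibitem{KS} L.~Koch and M.~Sch\"affner, Regularity for monotone operators and applications to homogenization of $p$-Laplace type equations, arXiv:2504.18401.

\bibitem{LL} J.-M.~Lasry and P.-L.~Lions, Mean field games, \emph{Jpn. J. Math.} 2 (2007), 229--260.

\bibitem{LS} P.-L.~Lions and P.~E.~Souganidis, Homogenization of the backward-forward mean-field games systems in periodic environments, arXiv:1909.01250.

\bibitem{Mu} S.~Mu\~noz, Classical and weak solutions to local first-order mean field games through elliptic regularity, arXiv:2006.07367.

\bibitem{RS} M.~Ruf and M.~Sch\"affner, New homogenization results for convex integral functionals and their Euler--Lagrange equations, arXiv:2303.15337.

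\end{thebibliography}

\end{document}
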